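\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\Box$\par\medskip}

\title{Optimal Joint Replenishment Policies Need Not Be Cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classical joint replenishment problem in continuous time, with constant demand rates,
linear holding costs, a positive joint ordering cost and no capacity limits. The long run average cost is
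minimized over all policies. We show that every instance with $N$ items has an optimal cyclic policy if
and only if $N\le 2$. Our first main result concerns a scalar discrete-time optimality equation, whose
optimal decisions are shown to form balanced binary sequences with a frequency that depends continuously
on a parameter. Our second main result reduces an explicit family of three-item instances exactly to this
equation. Our final main result is that, for uncountably many members of the family, an optimal policy
follows a Sturmian pattern and every cyclic policy is strictly suboptimal. We also give an instance with
integer data in which it is never optimal to order all the items together periodically, and we extend the
counterexample to one-warehouse multi-retailer systems.
\end{abstract}

\noindent{\small\textbf{Keywords:} joint replenishment, long run average cost, cyclic policies, optimality
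equation, Sturmian sequences\\
\textbf{AMS 2020 subject classification:} Primary 90B05; Secondary 90C39, 37E40}

\section{Introduction}

The joint replenishment problem is the basic multi-item version of the economic order quantity model.
Each of $N$ items is consumed at a constant rate and incurs a linear holding cost. An order costs a fixed
amount $K_0$, plus a fixed amount $K_i$ for each item $i$ that it contains. The times and sizes of the
orders are to be chosen so that no shortage occurs and the long run average cost is minimal. The cost
$K_0$ is the only coupling between the items, and it rewards ordering them together.

\bigskip

Most of the theory concerns policies that repeat themselves. Roundy \cite{roundy} and Jackson, Maxwell
and Muckstadt \cite{jmm} introduced power-of-two policies, which come within $2\%$ of the optimum when
the base period is free. For policies in which each item is ordered at equal intervals, hardness results
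were obtained by Cohen-Hillel and Yedidsion \cite{cy}, Tuisov and Yedidsion \cite{ty} and Schulz and Telha
\cite{st}, and an approximation scheme by Segev \cite{segev}. Much less is known about the unrestricted
problem. The two-item case was studied by Andres and Emmons \cite{ae} and by Sulem \cite{sulem}. For
general $N$, even the existence of an optimal policy was established only in the work of Sun \cite{sun}
and of Adelman and Klabjan \cite{ak}. Cyclic policies, with arbitrarily long cycles and unequal intervals
allowed, come arbitrarily close to the optimal cost. The question is whether one of them attains it.

\bigskip

The closest earlier work is \cite{ak}. It treats a broad class of replenishment models, with capacity
limits and general ordering costs, and shows by an example that cyclic schedules need not be optimal in
that class. If there is no gain from ordering jointly, such examples are easy to find: two items with
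incommensurable economic order intervals will do. A positive joint cost $K_0$ removes this mechanism.
Two incommensurable streams of orders come arbitrarily close to each other, and merging two close orders
saves $K_0$ at almost no expense. One might therefore expect the items always to lock into a common
cycle. To our knowledge, whether they do has not been decided for the classical problem.

\bigskip

This paper decides the question for every $N$. An optimal cyclic policy always exists for $N\le2$ (Theorem
\ref{th:two}), and it may fail to exist for each $N\ge3$ (Theorem \ref{th:main}). The two-item statement is
essentially classical, and we include a short proof to show that three is the exact threshold. The new
part is the counterexample. In it the items are tightly synchronized, since every order contains item~1.
Yet the three items are not ordered all together after time $0$, so the system never regenerates. The
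stock carried past each order transmits information from one stretch of the schedule to the next, and
this forces an aperiodic pattern.

\bigskip

The proof has two steps. We first study a discrete-time optimality equation with one real state variable
and one binary decision. Its optimal decisions have a well defined frequency $\omega$, which moves
continuously from $0$ to $1$ with a parameter (Theorem \ref{th:freq}). We then show that, for an explicit
family of instances, this equation governs the system observed at the orders of item~3, and that every
other way of ordering is penalized (Theorem \ref{th:family}). As a result, every optimal policy places on
average $3+\omega$ orders per order of item~3. No cyclic policy can do this when $\omega$ is irrational.

\bigskip

Two of the techniques are borrowed. Observing a continuous-time system at embedded epochs, subtracting the
average cost times the elapsed time, and solving the resulting equation by vanishing discount is standard
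in average cost control; see Hern\'andez-Lerma and Lasserre \cite{hl}, and Costa and Dufour \cite{cd} for
piecewise deterministic processes. The exchange argument that orders optimal paths comes from the theory
of Aubry and Le~Daeron \cite{al} and Mather \cite{mather}. Our scalar problem is a relative of the
piecewise quadratic chain of Aubry \cite{aubry}, and the use of an optimality equation for such chains is
due to Chou and Griffiths \cite{cg}. Balanced sequences go back to Morse and Hedlund \cite{mh}. They appear
as optimizers in Hajek's work on routing \cite{hajek} and in the counterexample of Bousch and Mairesse
\cite{bm} to the finiteness conjecture, which is also obtained by making a frequency irrational. All the
facts that we need from these theories are proved below.

\bigskip

Section \ref{s:not} fixes the model, and section \ref{s:two} treats two items. The discrete-time
optimality equation is analyzed in section \ref{s:oe} and applied to the three-item family in section
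\ref{s:fam}. Section \ref{s:main} contains the final result and its consequences. The more computational
proofs are collected in the appendix.

\section{Notation and assumptions}\label{s:not}

Item $i\in\{1,\dots,N\}$ has demand rate $d_i$, holding cost rate $h_i$ and ordering cost $K_i$. We write
$H_i=h_id_i/2$. An instance is described by $K_0$ and the pairs $(K_i,H_i)$.

\begin{assumption}
The numbers $K_0$, $K_i$, $d_i$ and $h_i$ are strictly positive. All stocks are zero before time $0$,
orders are delivered at once, and shortages are not allowed.
\end{assumption}

A \emph{policy} $U$ specifies for each item a locally finite set $O_i\subset[0,\infty)$ of order times,
with a positive quantity for each of them, such that the stock $X_i(t)$ is never negative. Thus $O_i$
contains $0$ and is unbounded. The points of $O=\bigcup_iO_i$ are called \emph{epochs}. Put
$M(T)=|O\cap[0,T)|$ and $M_i(T)=|O_i\cap[0,T)|$. The cost up to time $T$ and the average cost are
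\[
C(U,T)=K_0M(T)+\sum_{i=1}^N\Bigl(K_iM_i(T)+h_i\int_0^TX_i(t)\,dt\Bigr),\qquad
\mathcal{A}(U)=\limsup_{T\to\infty}\frac{C(U,T)}{T}.
\]
Let $\rho^*=\inf_U\mathcal{A}(U)$. A policy is \emph{optimal} if $\mathcal{A}(U)=\rho^*$. It is
\emph{cyclic} if, from some time on, its order times and quantities are periodic with a common period.
We do not require equal intervals, nor that all the items be ordered together during a period.

\begin{definition}
A \emph{schedule} $\sigma$ of length $T$ is a family of finite sets $O_i\subset[0,T)$, each containing $0$.
The \emph{intervals of item $i$} are the pieces into which $O_i$ cuts $[0,T]$, and the \emph{gaps} are the
pieces into which $\bigcup_iO_i$ cuts $[0,T]$. The cost of $\sigma$ is
\[
\cC(\sigma)=K_0\Bigl|\bigcup_iO_i\Bigr|+\sum_{i=1}^N\sum_{\tau}\bigl(K_i+H_i\tau^2\bigr),
\]
where $\tau$ runs over the lengths of the intervals of item $i$.
\end{definition}

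\begin{lemma}\label{l:sched}
For a policy $U$, let $\sigma_T(U)$ be the schedule formed by the sets $O_i\cap[0,T)$. Then
$C(U,T)\ge\cC(\sigma_T(U))$. Every schedule $\sigma$ of length $T$ defines a cyclic policy with average cost
$\cC(\sigma)/T$. Hence $\rho^*$ is the infimum of $\cC(\sigma)/T$ over all schedules.
\end{lemma}
\begin{pf}
The stock $X_i(t)$ is at least $d_i$ times the time remaining until the next order of item $i$. So an
interval of length $\tau$ has holding cost at least $H_i\tau^2$. Equality holds if each order exactly
covers the demand until the next one. Repeating $\sigma$ with these quantities gives the cyclic policy.
\end{pf}

\section{Existence of an optimal cyclic policy for two items}\label{s:two}

With two items, every joint order regenerates the system. It only remains to see that very long cycles
are not needed, and this is where $K_0>0$ is used.

\begin{theorem}\label{th:two}
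If $N\le2$, there is an optimal cyclic policy.
\end{theorem}
\begin{pf}
The case $N=1$ is the economic order quantity model. Let $N=2$, put $A_i=K_0+K_i$, and for positive
integers $n_1,n_2$ define
\[
F(n_1,n_2)=2\sqrt{(A_1n_1+A_2n_2-K_0)(H_1/n_1+H_2/n_2)}.
\]
Consider a schedule of length $T$ with $n_i$ orders of item $i$, in which $0$ is the only common order
time. By convexity its cost is at least
\[
A_1n_1+A_2n_2-K_0+T^2(H_1/n_1+H_2/n_2)\ \ge\ F(n_1,n_2)\,T.
\]
Every schedule splits into such schedules at its common order times. Conversely, equally spaced orders
with the best $T$ give an average cost of at most $F(n_1,n_2)$. So $\rho^*=\inf F$, and it suffices to show
that this infimum is attained.

Put $G=\sqrt{A_1H_1}+\sqrt{A_2H_2}$, $r=n_1/n_2$ and $r^*=\sqrt{A_2H_1/(A_1H_2)}$. Then
\[
(A_1n_1+A_2n_2)\Bigl(\frac{H_1}{n_1}+\frac{H_2}{n_2}\Bigr)=G^2+A_1H_2\frac{(r-r^*)^2}{r}.
\]
By Dirichlet's theorem there are pairs with $n_2$ arbitrarily large and $|r-r^*|\le n_2^{-2}$. For these,
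$F^2/4\le G^2+O(n_2^{-4})-K_0H_2/n_2$, so $\inf F<2G$. On the other hand, every pair satisfies
$F^2/4\ge G^2\bigl(1-K_0/(A_1n_1+A_2n_2)\bigr)$. Hence only finitely many pairs have $F$ below any given
number smaller than $2G$, and the infimum is attained.
\end{pf}

\section{A discrete-time optimality equation}\label{s:oe}

This section studies a scalar control problem, whose connection with inventories is explained in section
\ref{s:fam}. We fix the constants
\[
\eps=10^{-3},\qquad I=\Bigl[-\frac1{20},\frac1{20}\Bigr],\qquad c_0=\frac13,\quad c_1=\frac25,\qquad
\eps_s=\Bigl(\frac1\eps+\frac13+c_s\Bigr)^{-1}\quad(s=0,1),
\]
so that $0.999\,\eps<\eps_1<\eps_0<\eps$. For a parameter $\theta\in[11.4,11.6]$, for $s\in\{0,1\}$ and for
$y,y'\in I$, put
\begin{equation}\label{e:g}
w_s(y,y')=11+s-\theta+y-\tfrac23y',\qquad g_s(y,y')=\tfrac53y'^2+\eps_s\,w_s(y,y')^2 .
\end{equation}
Since $|y-\frac23y'|\le\frac1{12}$, on $I\times I$ we have
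\begin{equation}\label{e:signs}
-0.7<w_0<0<w_1<0.7,\qquad \partial_1g_s=2\eps_sw_s,\qquad\partial_2g_s=\tfrac{10}3y'-\tfrac43\eps_sw_s .
\end{equation}
The optimality equation, with unknowns $\lambda\in\mathbb{R}$ and $\psi:I\to\mathbb{R}$, is
\begin{equation}\label{e:oe}
\lambda+\psi(y)=\min_{s\in\{0,1\},\ y'\in I}\bigl\{g_s(y,y')+\psi(y')\bigr\},\qquad y\in I.
\end{equation}
A \emph{path} of length $n$ is a sequence $(y_0,s_1,y_1,\dots,s_n,y_n)$ with $y_j\in I$ and
$s_j\in\{0,1\}$. Its $j$th \emph{step} is $(y_{j-1},s_j,y_j)$, and we write $S_n=s_1+\dots+s_n$. The next
proposition is proved in the appendix.

\begin{proposition}\label{p:exist}
Equation (\ref{e:oe}) has a solution in which $0\le\lambda\le\eps/4$ and $\psi$ is Lipschitz with constant
$1.4\,\eps$. The number $\lambda=\lambda(\theta)$ is the least long run mean of $g$ along an infinite path,
and $|\lambda(\theta)-\lambda(\theta')|\le1.4\,\eps\,|\theta-\theta'|$.
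\end{proposition}

We fix such a solution for each $\theta$. The \emph{slack} of a step is
\[
\Delta_s(y,y')=g_s(y,y')+\psi(y')-\psi(y)-\lambda\ \ge\ 0.
\]
A step is \emph{tight} if its slack is zero, and a path is tight if all its steps are. An infinite tight
path starts from every point of $I$. The oscillation of $\psi$ is at most $0.14\,\eps$, so a path of total
slack $\Delta$ satisfies
\begin{equation}\label{e:tele}
\Bigl|\sum_{j=1}^n\bigl(g_{s_j}(y_{j-1},y_j)-\lambda\bigr)-\Delta\Bigr|\le0.14\,\eps .
\end{equation}

\begin{theorem}\label{th:freq}
For each $\theta\in[11.4,11.6]$ there is a number $\omega=\omega(\theta)\in[0,1]$ with the following
properties.
\begin{enumerate}
\item[a)] Every tight path of length $n$ satisfies $|S_n-n\omega|\le1$.
\item[b)] For each $n\ge1$ there is $\gamma_n>0$ such that every path of length $k$ and total slack
$\Delta$ satisfies $|S_k-k\omega|\le k/n+n+n\Delta/\gamma_n$.
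\item[c)] The function $\omega(\cdot)$ is continuous, $\omega(11.4)=0$ and $\omega(11.6)=1$.
\item[d)] If $\omega=a/b$ with integers $a\ge0$ and $b\ge1$, there is a tight path of length $b$ with
$y_b=y_0$ and $S_b=a$.
\end{enumerate}
\end{theorem}

The theorem rests on the following monotonicity property, also proved in the appendix. We write $\prec$
for the strict lexicographic order on $\ZZ\times I$.

\begin{proposition}\label{p:order}
Let $(y,s,y')$ and $(\bar y,\bar s,\bar y')$ be tight steps. If $(k,y)\prec(\bar k,\bar y)$, then
$(k+1-s,y')\prec(\bar k+1-\bar s,\bar y')$.
\end{proposition}

\begin{pf}[Proof of Theorem \ref{th:freq}]
a) Take two tight paths of length $n$. Since $(0,y_0)\prec(1,\bar y_0)$, Proposition \ref{p:order} applied
$n$ times gives $n-S_n\le1+n-\bar S_n$. By symmetry $|S_n-\bar S_n|\le1$. Let $S_n^-$ and $S_n^+$ be the
least and the greatest value of $S_n$ over tight paths, so that $S_n^+\le S_n^-+1$. Pieces of tight paths
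are tight, so $S^-$ is superadditive and $S^+$ is subadditive. By Fekete's lemma, $\sup_nS_n^-/n$ and
$\inf_nS_n^+/n$ have a common value $\omega$. Then $S_n^-\le n\omega\le S_n^+$, which gives a).

b) The paths of length $n$ with $|S_n-n\omega|>1$ form a compact set. On it the total slack is continuous
and, by a), positive. Let $\gamma_n>0$ be a lower bound. Cut a path of length $k$ into pieces of length $n$
and a shorter remainder. At most $\Delta/\gamma_n$ pieces have a discrepancy greater than $1$, and each of
these, like the remainder, has a discrepancy of at most $n$.

c) Take an infinite path that is tight for $\theta'$. By (\ref{e:signs}), replacing $\theta'$ by $\theta$
changes $g_s$ by at most $1.4\,\eps|\theta-\theta'|$, and the same bound holds for $\lambda$. By
(\ref{e:tele}), the first $k$ steps therefore have total slack at most $2.8\,\eps|\theta-\theta'|k+O(1)$
for the parameter $\theta$. Apply a) at $\theta'$ and b) at $\theta$, divide by $k$ and let $k\to\infty$:
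\[
|\omega(\theta')-\omega(\theta)|\le\frac1n+\frac{2.8\,\eps\,n}{\gamma_n}\,|\theta-\theta'| .
\]
Here $\gamma_n$ does not depend on $\theta'$ and $n$ is arbitrary, so $\omega$ is continuous at $\theta$.
For $\theta=11.4$ we have $|w_0|<0.49$ and $w_1>0.51$. Hence $g_0<g_1$ everywhere, every tight step has
$s=0$, and $\omega=0$. For $\theta=11.6$ we have $|w_0|>0.51$ and $w_1<0.49$, and likewise $\omega=1$.

d) Take an infinite tight path and put $P_j=(ja-S_{jb},\,y_{jb})$. If $P_0=P_1$, its first $b$ steps give
the required path. Otherwise, apply Proposition \ref{p:order} to the path and to its shift by $b$ steps.
This shows that the sequence $(P_j)$ is strictly monotone. Its first coordinate is bounded by a), so it
is eventually constant, and then $y_{jb}$ converges. Any limit point of the pieces between steps $jb$ and
$(j+1)b$ is a tight path with $y_b=y_0$ and $S_b=a$.
\end{pf}

\section{Optimal policies for a family of three-item instances}\label{s:fam}

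Let $\mathcal{I}(\kappa)$ be the instance with $N=3$ and
\begin{equation}\label{e:inst}
K_0=14,\qquad(K_1,H_1)=(1,1),\qquad(K_2,H_2)=(60,2),\qquad(K_3,H_3)=(\eps\kappa,\eps).
\end{equation}
The idea behind these numbers is as follows. Items 1 and 2 alone have optimal cost $30$, and two patterns
attain it: item 2 is ordered after one gap of length $5$, or after two gaps of length $3$. The patterns can
be mixed freely. Item 3 is cheap, so it uses the epochs of the other items, and it prefers intervals close
to $11.5$. The nearest available lengths are $3+5+3=11$ and $3+3+3+3=12$. The choice between them is the
variable $s$ of section \ref{s:oe}. Item 3 also deforms the gaps slightly, and $y$ is the deformation of
the gap that follows one of its orders.

For $\theta\in[11.4,11.6]$ put
\begin{equation}\label{e:kr}
\kappa(\theta)=\theta^2-\lambda(\theta)/\eps,\qquad\rho=30+2\eps\theta .
\end{equation}
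By Proposition \ref{p:exist}, $\kappa(\cdot)$ is continuous and takes values in $(129,135)$.

\begin{theorem}\label{th:family}
Let $\theta\in[11.4,11.6]$ and $\omega=\omega(\theta)$. The instance $\mathcal{I}(\kappa(\theta))$ has the
following properties.
\begin{enumerate}
\item[a)] The optimal cost is $\rho$, and $C(U,T)\ge\rho T$ for all $U$ and $T$.
\item[b)] There is an optimal policy in which, after the first interval of item 3, any $n$ consecutive
intervals of item 3 contain between $(3+\omega)n-1$ and $(3+\omega)n+1$ gaps. If $\omega$ is rational, this
policy can be chosen cyclic.
\item[c)] If $0<\omega<1$, every optimal policy satisfies
\[
\lim_{T\to\infty}\frac{M(T)}{M_3(T)}=3+\omega,\qquad
\lim_{T\to\infty}\frac{|O_1\cap O_2\cap O_3\cap[0,T)|}{T}=0 .
\]
\end{enumerate}
\end{theorem}

We prove the theorem after three intermediate results, whose proofs are in the appendix. Fix a schedule
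$\sigma$ of length $T$. We call the intervals of item 2 \emph{blocks} and the intervals of item 3
\emph{links}. Both are unions of gaps. For a block with gaps $t_1,\dots,t_q$ and length
$L=t_1+\dots+t_q$, let $u$ be the number of its gaps that are shorter than $1$, and put
\[
B=60+15q+\sum_{j=1}^qt_j^2+2L^2-30L .
\]
Expanding, for a block with one gap $5+z$, and for a block with two gaps $3+x$ and $3+y$, we get
respectively
\begin{equation}\label{e:B}
B=3z^2,\qquad B=x^2+y^2+2(x+y)^2=3\bigl(x+\tfrac23y\bigr)^2+\tfrac53y^2 .
\end{equation}
A block is \emph{regular} if it is of one of these two kinds, with $z\in I$ or $x,y\in I$ respectively. A
regular block has $u=0$ and $B\ge0$. Its gaps have \emph{nominal length} $5$ in the first case and $3$ in
the second.

\begin{lemma}\label{l:blocks}
Writing $\tau$ for the length of a link, we have
\begin{equation}\label{e:dec}
\cC(\sigma)-\rho T\ \ge\ \sum_{\rm blocks}(B-2u)+\sum_{\rm links}\bigl(\eps(\tau-\theta)^2-\lambda\bigr).
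\end{equation}
Equality holds if item 1 is ordered at every epoch and no gap is shorter than $1$. A block with $q$ gaps
that is not regular satisfies $B-2u\ge q/480$.
\end{lemma}

The second lemma explains the function $g_s$.

\begin{lemma}\label{l:link}
Let $s\in\{0,1\}$ and $y,y'\in I$. Let $B'$ be the value of $B$ for a block with $1+s$ gaps and length
$5+s+z$, and let $B''$ be its value for a block with gaps $3+x'$ and $3+y'$. Then
\[
B'+B''+\eps\,(11+s+y+z+x'-\theta)^2\ \ge\ g_s(y,y').
\]
Equality holds if the gaps of the first block are equal and
\begin{equation}\label{e:opt}
z=-c_s\eps_sw_s(y,y'),\qquad x'=-\tfrac23y'-\tfrac13\eps_sw_s(y,y').
\end{equation}
\end{lemma}

A link is \emph{good} if all its gaps lie in regular blocks and their nominal lengths add up to $11+s$ with
$s\in\{0,1\}$. Otherwise it is \emph{bad}. The only ways to write $11$ and $12$ as sums of threes and
fives are $5+3+3$ and $3+3+3+3$, so a good link has $3+s$ gaps. Gaps of nominal length $3$ come in pairs,
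which leaves two kinds of good links.
\begin{itemize}
\item An \emph{aligned} link starts at an order of item 2. It consists of two whole blocks, in either
order: one with gaps $3+x$ and $3+y$, and one with $1+s$ gaps. We associate with it the step $(y,s,y)$.
If both blocks have two gaps, either of them may be used to define $y$.
\item A \emph{staggered} link starts at the middle epoch of a two-gap block. It consists of the second gap
$3+y$ of that block, then a whole block with $1+s$ gaps, then the first gap of a block with gaps $3+x'$ and
$3+y'$. We associate with it the step $(y,s,y')$.
\end{itemize}
A \emph{run} is a maximal sequence of consecutive staggered links. The steps of a run form a path. A run
ends at the middle epoch of a block, so another link follows it. That link is not aligned, and by
maximality it is not staggered. Hence
\begin{equation}\label{e:run}
\text{every run is immediately followed by a bad link.}
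\end{equation}

\begin{proposition}\label{p:lower}
Let $\Delta(\sigma)$ be the sum of the slacks of the steps associated with the good links of $\sigma$, and
let $m(\sigma)$ be the number of gaps that lie in bad links. Then
\[
\cC(\sigma)-\rho T\ \ge\ \Delta(\sigma)+10^{-4}\,m(\sigma).
\]
\end{proposition}

\begin{pf}[Proof of Theorem \ref{th:family}]
Lemma \ref{l:sched} and Proposition \ref{p:lower} give $C(U,T)\ge\rho T$.

To attain $\rho$, take an infinite tight path, and define $z_j$ and $x_j$ from its $j$th step by
(\ref{e:opt}). Start with a block with gaps $3$ and $3+y_0$. For $j=1,2,\dots$ append a block of length
$5+s_j+z_j$ divided into $1+s_j$ equal gaps, and then a block with gaps $3+x_j$ and $3+y_j$. All the gaps
have lengths in $[2,6]$. Order item 1 at every epoch and item 2 at the start of every block. Order item 3
at time $0$ and at the start of each gap $3+y_j$, $j\ge0$. Let each order exactly cover the demand until
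the next order of the same item. By the equality cases of Lemmas \ref{l:blocks} and \ref{l:link},
$C(U,T)-\rho T$ differs by a bounded amount from a partial sum of $g_{s_j}(y_{j-1},y_j)-\lambda$. These
sums are bounded by (\ref{e:tele}). So $\mathcal{A}(U)=\rho$, which proves a).

The link corresponding to the $j$th step has $3+s_j$ gaps, so the bounds in b) follow from Theorem
\ref{th:freq} a). If $\omega$ is rational, Theorem \ref{th:freq} d) provides a periodic tight path, and the
policy is then cyclic.

Now let $0<\omega<1$ and let $U$ be optimal. Put $\sigma=\sigma_T(U)$. Since $C(U,T)\le\rho T+o(T)$,
Proposition \ref{p:lower} gives $\Delta(\sigma)=o(T)$ and $m(\sigma)=o(T)$. So there are $o(T)$ bad links
and, by (\ref{e:run}), $o(T)$ runs. No step $(y,s,y)$ is tight, because repeating it would give
$\omega=s$. By compactness the slacks of such steps have a positive lower bound, so there are $o(T)$
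aligned links. A link that starts at an order of all three items is not staggered. This proves the second
limit in c).

Let $k$ be the number of staggered links, and let $S$ be the sum of their symbols $s$. We have shown that
\[
M_3(T)=k+o(T),\qquad M(T)=3k+S+o(T).
\]
Fix $n$ and add the bounds of Theorem \ref{th:freq} b) over all the runs. This gives
$|S-k\omega|\le k/n+o(T)$. Finally, the holding cost of item 3 is at least $\eps T^2/M_3(T)$ and is $O(T)$,
so $M_3(T)$ is at least a positive multiple of $T$. Therefore
$\limsup_T|M(T)/M_3(T)-3-\omega|\le1/n$, and $n$ is arbitrary.
\end{pf}

\section{Non-existence of an optimal cyclic policy}\label{s:main}

We can now answer the question raised in the introduction.

\begin{theorem}\label{th:main}
Every instance of the joint replenishment problem with $N$ items has an optimal cyclic policy if and only
if $N\le2$. More precisely, for each irrational $\omega\in(0,1)$ there is $\kappa\in(129,135)$ such that
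every optimal policy of the instance (\ref{e:inst}) satisfies $M(T)/M_3(T)\to3+\omega$. This instance has
an optimal policy, and every cyclic policy has a strictly larger average cost.
\end{theorem}
\begin{pf}
The case $N\le2$ is Theorem \ref{th:two}. Let $\omega\in(0,1)$ be irrational. By Theorem \ref{th:freq} c)
there is $\theta$ with $\omega(\theta)=\omega$, and we take $\kappa=\kappa(\theta)$. Theorem
\ref{th:family} gives an optimal policy and the limit of $M(T)/M_3(T)$. For a cyclic policy this ratio
converges to a rational number, so no cyclic policy is optimal.

For $N>3$, replace item 2 by $p=N-2$ copies, each with demand rate $d_2/p$, holding cost rate $h_2$ and
ordering cost $K_2/p$. Treating the copies identically attains the cost $\rho$. Given any policy $U$ of the
new instance, let $U_j$ be the three-item policy that follows $U$ for items 1 and 3 and orders item 2 like
the $j$th copy, with the quantities multiplied by $p$. Every epoch of $U_j$ is an epoch of $U$, so
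\[
C(U,T)-\rho T\ \ge\ \frac1p\sum_{j=1}^p\bigl(C(U_j,T)-\rho T\bigr).
\]
Each term on the right is nonnegative by Theorem \ref{th:family} a). Hence the new optimal cost is $\rho$,
and if $U$ were optimal and cyclic, so would be $U_1$.
\end{pf}

Different values of $\omega$ require different values of $\kappa$, so the family (\ref{e:inst}) contains
uncountably many counterexamples. For each of them, the symbols $s_j$ of the optimal policy in Theorem
\ref{th:family} b) form a balanced aperiodic sequence, that is, a Sturmian sequence \cite{mh}.

The failure of regeneration already occurs with integer data. The following instance is
$\mathcal{I}(132)$ with all costs multiplied by $1000$. The proof is in the appendix.

\begin{corollary}\label{c:int}
Let $K_0=14000$, $(K_1,K_2,K_3)=(1000,60000,132)$ and $(H_1,H_2,H_3)=(1000,2000,1)$. In every optimal
policy, the orders that contain all three items have asymptotic frequency zero. In particular, the infimum
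over schedules in Lemma \ref{l:sched} is not attained.
\end{corollary}

In the one-warehouse multi-retailer problem \cite{schwarz,roundy}, a warehouse pays $K_0$ for each order
from an outside supplier. Retailer $i$ faces demand at rate $d_i$ and pays $K_i$ for each shipment from the
warehouse. Stock may be held at both levels. As before, initial stocks are zero, deliveries are immediate
and shortages are not allowed.

\begin{corollary}
For every $N\ge3$ there is a one-warehouse $N$-retailer instance with no optimal cyclic policy.
\end{corollary}
\begin{pf}
Take an $N$-item counterexample from Theorem \ref{th:main}. Let $d_i=2H_i$, and let the holding cost rate be
$1$ at all locations. A joint replenishment policy is a warehouse policy with the same cost, in which
everything is shipped on arrival. Conversely, consider a warehouse policy. At each of its supplier orders,
order the amount of item $i$ that is shipped to retailer $i$ from that time until just before the next
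supplier order. This joint replenishment policy has no shortages, and its total stock never exceeds that
of the warehouse system. Up to any time it has no more epochs than there are supplier orders, and its
number of orders of item $i$ exceeds the number of shipments to retailer $i$ by at most one. So its average
cost is no larger, and it is cyclic if the warehouse policy is. An optimal cyclic warehouse policy would
thus contradict Theorem \ref{th:main}.
\end{pf}

\begin{remark}
The values of $\kappa$ in Theorem \ref{th:main} are real numbers obtained from the intermediate value
theorem. We do not know whether there is a counterexample with rational data. Rational data do rule out
any bound on the cycle length within the family (\ref{e:inst}). Indeed, $\kappa(\cdot)$ is injective,
because $\kappa(\theta)$ determines the optimal cost $30+2\eps\theta$. Hence $\omega$ is a continuous
function of $\kappa$ on an interval. Near a counterexample, $\omega$ is irrational or has a large
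denominator. By Theorem \ref{th:family} c), this denominator divides the number of orders of item 3 in a
period of any optimal cyclic policy.
\end{remark}

\section{Appendix}

\subsection{Proofs of the results of section \ref{s:oe}}

\begin{pf}[Proof of Proposition \ref{p:exist}]
For $0<\beta<1$, the contraction principle gives a continuous function $\psi_\beta\ge0$ on $I$ with
\[
\psi_\beta(y)=\min_{s,y'}\bigl\{g_s(y,y')+\beta\psi_\beta(y')\bigr\}.
\]
By (\ref{e:signs}), $|\partial_1g_s|\le1.4\,\eps$, so $\psi_\beta$ is Lipschitz with this constant. Taking
$y=y'=0$ gives $0\le(1-\beta)\psi_\beta(0)\le\min_sg_s(0,0)\le\eps/4$. By the Arzel\`a--Ascoli theorem
there is a sequence $\beta\uparrow1$ along which $\psi_\beta-\psi_\beta(0)$ converges uniformly to some
$\psi$ and $(1-\beta)\psi_\beta(0)$ converges to some $\lambda$. The limit solves (\ref{e:oe}). Summing
(\ref{e:oe}) along paths shows that the long run mean of $g$ is always at least $\lambda$, with equality
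along a path of minimizers. The last assertion follows because $|\partial_\theta g_s|\le1.4\,\eps$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p:order}]
We establish three facts about tight steps $(y,s,y')$ and $(\bar y,\bar s,\bar y')$.

\smallskip\noindent\underline{(i) If $y'=\bar y'$, the two steps coincide.}
At an endpoint $y'$ of $I$, the derivative $\partial_2g_s$ has the sign of $y'$, and its absolute value is
at least $\frac16-\eps$. This exceeds the Lipschitz constant of $\psi$. So the minimizer $y'$ in
(\ref{e:oe}) lies in the interior of $I$. Let $(y',s'',y'')$ be a tight step. For all $v\in I$,
\[
\lambda+\psi(y)-g_s(y,v)\ \le\ \psi(v)\ \le\ g_{s''}(v,y'')+\psi(y'')-\lambda,
\]
with equalities at $v=y'$. The two smooth bounds thus have the same derivative at $y'$, that is,
$\partial_2g_s(y,y')=-\partial_1g_{s''}(y',y'')$. The same identity holds for the other step. By
(\ref{e:signs}) we get $\eps_sw_s(y,y')=\eps_{\bar s}w_{\bar s}(\bar y,y')$. The signs of $w_0$ and $w_1$
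force $s=\bar s$, and then $y=\bar y$.

\smallskip\noindent\underline{(ii) If $y<\bar y$, then $s\ge\bar s$; if also $s=\bar s$, then $y'<\bar y'$.}
The choice $(\bar s,\bar y')$ is available at $y$, and $(s,y')$ is available at $\bar y$. Adding the two
resulting inequalities and cancelling $\psi$ gives
$g_s(y,y')+g_{\bar s}(\bar y,\bar y')\le g_{\bar s}(y,\bar y')+g_s(\bar y,y')$. Equivalently,
\[
\int_y^{\bar y}\bigl[\eps_{\bar s}w_{\bar s}(v,\bar y')-\eps_sw_s(v,y')\bigr]\,dv\le0 .
\]
If $s=0$ and $\bar s=1$, the integrand is positive, which is impossible. If $s=\bar s$, it equals
$\frac23\eps_s(y'-\bar y')$, so $y'\le\bar y'$. Equality is excluded by (i).

\smallskip\noindent\underline{(iii) If $s=0$ and $\bar s=1$, then $y'<\bar y'$.}
Now exchange only the endpoints. This gives
$g_0(y,y')+g_1(\bar y,\bar y')\le g_0(y,\bar y')+g_1(\bar y,y')$, or
\[
\int_{y'}^{\bar y'}\bigl[\eps_1w_1(\bar y,v)-\eps_0w_0(y,v)\bigr]\,dv\ge0 .
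\]
The integrand is positive, so $y'\le\bar y'$. Again equality is excluded by (i).

\smallskip
If $k=\bar k$ and $y<\bar y$, the proposition follows from (ii). If $k<\bar k$, then
$k+1-s\le\bar k\le\bar k+1-\bar s$. Equality throughout requires $s=0$ and $\bar s=1$, and then (iii)
applies.
\end{pf}

\subsection{Proofs of the results of section \ref{s:fam}}

\begin{pf}[Proof of Lemma \ref{l:blocks}]
Write $\rho T=30T+2\eps\theta T$. Distribute the first term over the blocks and the second over the links,
in proportion to their lengths. By (\ref{e:kr}), a link contributes
\[
\eps\kappa+\eps\tau^2-2\eps\theta\tau=\eps(\tau-\theta)^2-\lambda .
\]
Suppose that item 1 is ordered at every epoch. Then a gap of length $t$ carries the cost
$K_0+K_1+H_1t^2=15+t^2$, and a block contributes exactly $B$. In general, an interval of item 1 made of gaps
$t_1,\dots,t_n$ costs
\[
1+\Bigl(\sum_{j=1}^nt_j\Bigr)^2\ \ge\ \sum_{j=1}^n(1+t_j^2)+\sum_{j=1}^{n-1}(2t_jt_{j+1}-1).
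\]
Each term of the last sum is at least $-1$, and it is negative only if one of its two gaps is shorter than
$1$. Each gap appears in at most two such terms. This proves (\ref{e:dec}) and its equality case.

Consider now a block that is not regular. Let $q=1$. By (\ref{e:B}), $B>3/400$, and $B>48$ if $u=1$. Let
$q=2$. By (\ref{e:B}) and symmetry, $B\ge\frac53\max(x^2,y^2)$. So $B>1/240$, and $B-2u>\frac{20}3-4$ if
$u\ge1$. Finally let $q\ge3$. Using $\sum_jt_j^2\ge L^2/q$ and minimizing over $L$,
\[
B\ \ge\ 60+15q-\frac{225\,q}{2q+1}\ =\ \frac{30(q-1)(q-2)}{2q+1}\ \ge\ \frac{20}7\,q .
\]
The last inequality is equivalent to $(q-3)(17q-14)\ge0$. Since $u\le q$, we get $B-2u\ge\frac67q$. In all
cases $B-2u\ge q/480$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{l:link}]
By (\ref{e:B}), $B'\ge z^2/c_s$, with equality if the gaps of that block are equal. Put
$v=x'+\frac23y'$ and $w=w_s(y,y')$. Then $B''=3v^2+\frac53y'^2$ and $11+s+y+z+x'-\theta=w+z+v$. The
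Cauchy--Schwarz inequality gives
\[
\frac{z^2}{c_s}+3v^2+\eps(w+z+v)^2\ \ge\ \frac{w^2}{c_s+1/3+1/\eps}\ =\ \eps_sw^2,
\]
with equality for $z=-c_s\eps_sw$ and $v=-\frac13\eps_sw$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p:lower}]
We share the right side of (\ref{e:dec}) among the links. Each link receives its own term
$\eps(\tau-\theta)^2-\lambda$, and in addition the following amounts.
\begin{itemize}
\item An aligned link receives the values $B$ of its two blocks.
\item A staggered link receives the values $B$ of the whole block that it contains and of the block in
whose middle it ends.
\item A bad link receives $1/480$ for each of its gaps that lies in a block that is not regular.
\end{itemize}
No regular block is used twice, and the unused ones have $B\ge0$. By Lemma \ref{l:blocks}, the total handed
out is therefore at most $\cC(\sigma)-\rho T$.

\smallskip\noindent\underline{Good links.}
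By Lemma \ref{l:link}, a staggered link receives at least $g_s(y,y')-\lambda$. By (\ref{e:tele}), a run thus
receives at least its total slack minus $0.14\,\eps$. An aligned link has length $11+s+y+z+x$, where $5+s+z$
is the length of its block with $1+s$ gaps. Lemma \ref{l:link} with $(x',y')=(x,y)$ shows that it receives at
least $g_s(y,y)-\lambda=\Delta_s(y,y)$.

\smallskip\noindent\underline{Bad links.}
Consider a bad link with $m$ gaps, of which $i$ lie in blocks that are not regular. It receives
\[
R=\frac{i}{480}+\eps(\tau-\theta)^2-\lambda .
\]
We claim that $R\ge\eps$. If $i\ge1$, then $R\ge\frac1{480}-\frac\eps4>\eps$. If $i=0$, the nominal length of
the link is an integer that is at most $10$ or at least $13$. Each gap differs from its nominal length by
at most one sixtieth of that length. So $\tau<10.17$ or $\tau>12.78$. Hence $|\tau-\theta|>1.18$ and
$R\ge(1.18^2-\frac14)\eps>\eps$.

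Next, gaps in regular blocks are longer than $2$, and $\tau\le13+(\tau-\theta)^2$. Therefore
\[
m\ \le\ i+\frac\tau2\ \le\ 6.5+i+\frac{(\tau-\theta)^2}2\ \le\ 6.5+500(R+\lambda)\ \le\ 7+500R\ \le\ 7500R .
\]
By (\ref{e:run}), the deficit $0.14\,\eps$ of each run can be charged to the bad link that follows it. Each
bad link is charged at most once, and it keeps at least $0.86R\ge10^{-4}m$. Summing over the links
completes the proof.
\end{pf}

\subsection{Proofs of the results of section \ref{s:main}}

\begin{pf}[Proof of Corollary \ref{c:int}]
Since $\kappa(11.4)<132<\kappa(11.6)$, there is $\theta$ with $\kappa(\theta)=132$. By Theorem
\ref{th:family} c), it suffices to prove that $0<\omega(\theta)<1$. We have
$\lambda/\eps=\theta^2-132\in[0,\frac14]$, so $11.489<\theta\le11.5$. Put $t=23-2\theta\ge0$ and
$\mu_s=11+s-\theta$. Then
\[
\mu_0=-\tfrac12+\tfrac t2,\qquad\mu_1=\tfrac12+\tfrac t2,\qquad
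\mu_s^2=\frac\lambda\eps+(11+s)t,\qquad\mu_s^2<0.27 .
\]
Suppose that $\omega(\theta)=s\in\{0,1\}$. By Theorem \ref{th:freq} d), some step $(y,s,y)$ is tight. The
Cauchy--Schwarz inequality then gives
\[
\lambda=15\Bigl(\frac y3\Bigr)^2+\eps_s\Bigl(\mu_s+\frac y3\Bigr)^2\ \ge\
\frac{\mu_s^2}{1/\eps_s+1/15}\ \ge\ \eps\mu_s^2\,(1-0.8\,\eps).
\]
Hence $11t\le0.8\cdot0.27\,\eps$, so $t\le0.02\,\eps$. It follows that
$\lambda/\eps=\frac14-11.5\,t+\frac{t^2}4\ge\frac14-0.23\,\eps$.

On the other hand, consider the path that alternates the steps $(\frac\eps2,0,-\frac\eps2)$ and
$(-\frac\eps2,1,\frac\eps2)$. The mean of $g$ along it is at most
\[
\frac5{12}\eps^2+\eps\Bigl[\Bigl(\frac12-\frac56\eps\Bigr)^2+\frac{t^2}4\Bigr]
\ <\ \eps\Bigl(\frac14-0.4\,\eps\Bigr)\ <\ \lambda .
\]
This contradicts Proposition \ref{p:exist}.
\end{pf}

\end{document}
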